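\documentclass[12pt,a4paper]{article}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Rea}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathbf M}
\newcommand{\U}{\mathbf U}
\newcommand{\C}{\mathbf C}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\begin{document}

\title{Exact inference from transfers and prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the response of equilibrium prices to redistributions of a fixed aggregate endowment identifies net trades and preferences, even if no quantity is observed. In a generic smooth economy with $L\ge3$ commodities, this is the case, locally, if and only if at least $L+2$ individuals take part in the redistribution. Finitely many observations allow for exact inference once the aggregate endowment varies in two directions. With less variation, only one kind of false explanation survives, and a bound on the curvature of one individual's indifference surfaces eliminates it.
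\end{abstract}

Suppose that income is transferred among individuals while total resources stay the same, and that we see the transfers, the ensuing equilibrium prices, and nothing else. Can we tell what each individual trades? Can we tell who gains and who loses? How much must total resources vary before finitely many observations settle these questions?

The transfer paradox of \citet{leontief} shows that the answers are not evident, since a recipient may lose once prices adjust. Yet the theory of identification from equilibrium prices has little to say about transfers. To our knowledge, all its results first recover aggregate demand, and for this the aggregate endowment of every commodity must vary independently. That is a great deal to ask of the data.

\citet{afriat} characterized the finite demand data that are consistent with optimization, and \citet{mascolell} showed that increasingly rich data recover Lipschitzian preferences. \citet{brownmatzkin} extended the characterization to observations of endowments and equilibrium prices. \citet{cekp} proved that, under a rank condition, aggregate demand on an open set of prices and incomes identifies individual demands. \citet{balasko}, \citet{carvajal} and \citet{matzkin} gave global results. \citet*{kmp}, our starting point, obtained exact inference from finitely many equilibrium prices. They let the observations range over all aggregate endowments, and they assume that aggregate demand identifies preferences. For fixed resources, what is known is negative: \citet{balaskotvede} showed that equilibrium does not restrict finite data at all if total resources are constant or collinear.

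In this paper, the aggregate endowment varies only along a linear subspace $V$ of the commodity space, and possibly only a little. The earlier literature has $V=\Rea^L$. The transfer problem has $V=\{0\}$. There are $H$ individuals and $L\ge3$ commodities, and the economy that generates the data is smooth and satisfies a rank condition that we prove to be generic. The competing explanations need not be smooth, Lipschitzian or generic.

Our main result, Theorem \ref{thm:id}, is that net trades and, locally, preferences are identified whenever
\[
H+\dim V\ \ge\ L+2 .
\]
In particular, transfers among $L+2$ individuals suffice. The observer need not know their endowments, nor anything about the rest of the economy. Variation in the distribution of income takes the place of variation in resources, one individual for each commodity. For transfers, the bound is exact: local identification fails with $L+1$ individuals or fewer, and it fails with two commodities (Theorem \ref{thm:fail}).

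Finite data have a second threshold. If also $\dim V\ge2$, finitely many observations determine individual consumption as precisely as we wish and reveal strict preferences, with no further prior knowledge (Theorem \ref{thm:finite}). If $\dim V\le1$, they do not. But the only false explanations that survive are those in which all individuals adjust consumption in the same fixed proportions (Theorem \ref{thm:collinear}), and one prior bound excludes them. The data then predict exact equilibria, even at aggregate endowments that were never observed (Theorem \ref{thm:eq}).

The idea is to look at transfers that do \emph{not} move prices. Along them, the Engel curves of the individuals add up to a constant. If they form a family of dimension two or more, this additive relation is rigid, and it determines the Engel curves up to a common affine transformation. Slutsky symmetry then determines the transformation. The first step draws on web geometry, where such relations are called Abelian \citep{pereirapirio}. The second builds on the use of symmetry in \citet{cekp}. Since limits of explanations of finite data need not be continuous, we carry out both steps for measurable functions.

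Section \ref{sec:prelim} introduces the model and the rank condition, and it gives the first step. Section \ref{sec:ind} derives what revealed preference implies for irregular demand. Section \ref{sec:eq} treats identification, and Section \ref{sec:finite} finite data.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preferences}

There are $L=\ell+1\ge2$ commodities. Prices are $p=(q,1)$, with $q\in\Rea^\ell_{++}$. For $x\in\Rea^L$, we write $\hat x$ for its first $\ell$ coordinates.

A \emph{smooth} preference relation on $\Rea^L_{++}$ is given by a $C^\infty$ expenditure function $E(q,u)$ on $\Rea^\ell_{++}\times\Rea$ such that $E_u>0$, $E_{qq}$ is negative definite, and compensated demand,
\[
X(q,u)=(E_q,\ E-q\cdot E_q),
\]
is a diffeomorphism onto $\Rea^L_{++}$. The bundle $X(q,u)$ has utility $u$ and supporting prices $p$. Concavity gives $p\cdot X(q',u)>E(q,u)$ for $q'\ne q$, and the relation is continuous, monotone and strictly convex. The class includes the smooth preferences of \citet{debreu}.

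We give expenditure functions the Whitney $C^\infty$ topology. Diffeomorphisms form an open set in this topology, and the space of smooth maps is a Baire space \citep[Chapter 2]{hirsch}. Hence smooth preferences form an open set, and a countable intersection of open, dense sets of profiles is dense. A property is \emph{generic} if it holds on such an intersection. Openness also gives the following.

\begin{itemize}
\item[(P)] Let the functions $E_\eta$ be defined on a fixed neighborhood of a point and converge there to $E$, with all derivatives, as $\eta\to0$. For small $\eta$, there are smooth preferences that converge to $E$ and agree with $E_\eta$ near the point.
\end{itemize}
Indeed, take $E+\chi(E_\eta-E)$ for a fixed cutoff function $\chi$. By the implicit function theorem, the same holds for perturbations of indirect utility.

A preference relation is \emph{admissible} if it is smooth, or if it is a continuous, monotone and strictly convex relation on $\Rea^L_+$. Admissible preferences have a continuous demand function that exhausts the budget and satisfies the strong axiom of revealed preference (SARP).

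\subsection{Demand}

An individual with endowment $e\gg0$ who receives the transfer $\tau$ has income $p\cdot e+\tau$, which we take to be positive. Her net trade, demand less $e$, is $Z(q,\tau)$, and $z=\hat Z$. Since $p\cdot Z=\tau$, $z$ determines $Z$. A prime on a function denotes its derivative with respect to $\tau$. For smooth preferences with indirect utility $v(q,\tau)$, we have $z=-v_q/v'$, and the Slutsky matrix
\[
S=D_qz+z'z^{\top}=E_{qq}
\]
is symmetric and negative definite.

A triple $(q,\tau,y)$, with $y\in\Rea^\ell$, records a budget and a net trade on it. At other prices, $\tilde q$, this trade costs $\tau+(\tilde q-q)\cdot y$. A \emph{cycle} is a finite sequence of triples, indexed modulo $N$, such that
\[
\tau_j+(q_{j+1}-q_j)\cdot y_j<\tau_{j+1}\qquad\text{for all }j .
\]
A set of triples that contains no cycle is \emph{acyclic}. Choices that satisfy SARP are acyclic. Because the inequalities are strict, the closure of an acyclic set is acyclic.

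\subsection{Equilibrium}

There are individuals $h=1,\dots,H$, with $H\ge2$ and reference endowments $e^h$. The rest of the economy has a net trade $Z^0(q)$, with $p\cdot Z^0=0$. The economy is \emph{closed} if $Z^0=0$. It is \emph{smooth} if $Z^0$ and all preferences are smooth.

The endowments change to $e^h+r^h$, where $r=\sum_hr^h$ lies in a given subspace $V\subset\Rea^L$. Only $r$ and the values $\tau^h=p\cdot r^h$ matter for equilibrium. The \emph{equilibrium set} is thus
\[
\M=\Big\{m=(q,\tau,r):\ r\in V,\ \ \sum_hZ^h(q,\tau^h)+Z^0(q)=r\Big\},
\]
where $\tau=(\tau^1,\dots,\tau^H)$. If $V=\{0\}$, a point of $\M$ is just a list of balanced transfers and prices. We write $\pi^h(m)=(q,\tau^h)$ for the budget of individual $h$, and $f^h(m)=e^h+Z^h(q,\tau^h)$ for her consumption.

Let $d=L-\dim V$, let $\Pi:\Rea^L\to\Rea^d$ be a linear map with kernel $V$, and let $\zeta^h=\Pi Z^h$. The equilibria with given prices $q$ form the \emph{fiber}
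\[
F_q=\Big\{\tau:\ \sum_h\zeta^h(q,\tau^h)=-\Pi Z^0(q)\Big\}.
\]
The inequality $H+\dim V\ge L+2$ reads $H\ge d+2$.

\subsection{The rank condition}

Fix a smooth economy and a point $\bar m=(\bar q,\bar\tau,\bar r)\in\M$. The first condition is that marginal propensities to consume be in general position.

\begin{itemize}
\item[(R1)] Any $\min(d,H)$ of the vectors $\zeta^{h\prime}(\bar q,\bar\tau^h)$ are linearly independent.
\end{itemize}

Suppose that $H\ge d+2$. Under (R1), $(q,\tau^{d+1},\dots,\tau^H)$ are local coordinates on $\M$, and fibers are manifolds of dimension $H-d$. Any two of the differentials $d\tau^h$ are linearly independent on a fiber, because the other individuals can offset any changes in two transfers. In particular, each $\pi^h$ is a submersion.

Let $N_\kappa$ be the space of $H$-tuples of polynomials $g^h$ of degree at most $\kappa$, without constant terms, such that
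\[
\sum_hg^h(\tau^h-\bar\tau^h)=O(\|\tau-\bar\tau\|^{\kappa+1})\qquad\text{on }F_{\bar q}.
\]
The Taylor polynomials of the functions $c\cdot\zeta^h$, for $c\in\Rea^d$, less their constant terms, form a subspace of dimension $d$. The second condition is that there be no other additive relation. The third is that Engel curves be sufficiently nonlinear.

\begin{itemize}
\item[(R2)] For some $\kappa\ge2$, $\dim N_\kappa=d$.
\item[(R3)] For each individual, at prices $\bar q$, the Taylor polynomials of some order at $\bar\tau^h$ of the following functions of her transfer are linearly independent:
\begin{equation}\label{eq:list}
1,\quad \tau,\quad z_i,\quad z_i',\quad \tau z_i',\quad z_i'z_j\quad(1\le i,j\le\ell),\qquad S_{ij}\quad(1\le i\le j\le\ell).
\end{equation}
\end{itemize}

\begin{definition}
An equilibrium has \emph{full rank} if it satisfies (R1), (R2) and (R3). The set of such equilibria is $\M^*$.
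\end{definition}

Condition (R3) is of the same kind as the rank condition in \citet{cekp}, though it involves more functions. Like theirs, it excludes homothetic preferences.

If $H\ge2d+1$, then (R2) follows from (R1); this is a case of the classical bound on the rank of a web. Indeed, from an element of $N_2$ we can subtract some $c\cdot\zeta^h$ so that the linear terms vanish. Then $\sum_hg^{h\prime\prime}\xi_h\tilde\xi_h=0$ for all vectors $\xi,\tilde\xi$ tangent to the fiber, and we can choose the two so that their supports meet in any one given $h$. With fewer individuals, an argument is needed.

\begin{proposition}\label{prop:generic}
Suppose that $H\ge d+2$, and fix the endowments and a smooth $Z^0$. The set $\M^*$ is open in $\M$, and, generically in preferences, it is dense in $\M$.
\end{proposition}

\begin{proof}
The space $N_\kappa$ is the kernel of a matrix whose entries are rational functions of finitely many derivatives of the $\zeta^h$, with no poles where (R1) holds. Its dimension is at least $d$. Thus each of the three conditions says that certain minors do not vanish, and they are open jointly in the equilibrium and in preferences.

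\emph{Step 1: an example for (R1) and (R2), with $H=d+2$.} There is nothing to prove if $d=0$. Otherwise, let $\psi_j(t)=(1+t)^j-1$, and let $\mathbf u_j$ be the unit vectors of $\Rea^d$. Consider the curves
\[
-t_1\mathbf u_1,\ \dots,\ -t_d\mathbf u_d,\qquad s\one,\qquad(\psi_1(t),\dots,\psi_d(t)).
\]
Any $d$ of their tangent vectors at $0$ are independent. The curves add up to zero on the surface $t_j=s+\psi_j(t)$.

The linear forms $s$, $t$ and $s+jt$ are pairwise independent, so their powers of degree $\kappa+1$ are linearly independent for $\kappa\ge d$. Truncation, $N_{\kappa+1}\to N_\kappa$, is then injective, and therefore it is eventually bijective. For large $\kappa$, then, $N_\kappa$ is isomorphic to the space $N_\infty$ of formal power series, without constant terms, that solve
\[
\sum_{j\le d}g^j(s+\psi_j(t))+g^{d+1}(s)+g^{d+2}(t)=0 .
\]
Apply $\partial_s\partial_t$. The map $g\mapsto(g^{1\prime\prime},\dots,g^{d\prime\prime})$ sends $N_\infty$ onto the space $\mathcal G$ of formal solutions of
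\[
\sum_{j\le d}G_j(s+\psi_j(t))\,\psi_j'(t)=0 .
\]
This space has finite dimension, and it is invariant under differentiation. If it is not zero, its complexification contains an eigenvector, $G_j(\sigma)=c_j\exp(\mu\sigma)$; this device is from \citet{mpp}. Then the entire function
\[
\sum_{j\le d}c_j\,j\,(1+t)^{j-1}\exp(\mu\psi_j(t))
\]
vanishes identically. Its nonzero terms vanish to different orders at $t=-1$, so all the $c_j$ are zero, a contradiction. Hence $g^1,\dots,g^d$ are linear. They determine $g^{d+1}$ and $g^{d+2}$, and $\dim N_\infty=d$.

These curves are the $\zeta^h(\bar q,\cdot)$ for suitable functions $z^h(\bar q,\cdot)$, up to changes that do not affect (R1) and (R2). If $V\not\subset\bar p^\perp$, then $\Pi$ maps $\bar p^\perp$ onto $\Rea^d$, and every curve arises. If $V\subset\bar p^\perp$, then $\bar p=\nu\circ\Pi$ for a linear form $\nu$, and every curve with $\nu(\zeta(\tau))=\tau$ arises. A linear change of coordinates, translations and reparametrizations put the example in this form.

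\emph{Step 2: larger $H$.} If (R1) holds and every group of $d+2$ individuals satisfies (R2) with the same $\kappa$, then so does the economy. To see this, take an element of $N_\kappa$ and fix the transfers outside a group. This gives a vector $c$ for the group. The vector is determined by the linear terms of any $d$ members, so it is the same for all groups.

\emph{Step 3: an example for (R3).} Adding constants to $\tau$ and $z$ does not affect (R3), so let $\bar\tau^h=0$. Take $z_i=\exp(\tau^{i+1})$, and take distinct powers $\tau^2,\tau^3,\dots$ for the $S_{ij}$. Up to constant factors, the functions \eqref{eq:list} have the form $\tau^a\exp P(\tau)$, for distinct pairs of an integer $a$ and a polynomial $P$ with $P(0)=0$. They are linearly independent and analytic, so their Taylor polynomials of some order are independent.

\emph{Step 4: perturbation.} By the preceding steps, full rank holds outside the zero set of a nonzero polynomial in finitely many derivatives of the functions $z^{h\prime}(\bar q,\cdot)$ and $S^h(\bar q,\cdot)$ at $\bar\tau^h$. We can perturb these freely. Add to $E^h$ the function
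\[
\delta z(t)\cdot(q-\bar q)+\tfrac12(q-\bar q)^\top\delta S(t)(q-\bar q),\qquad t=E^h(\bar q,u)-\bar p\cdot e^h,
\]
where $\delta z$ and the symmetric matrix $\delta S$ are small polynomials with $\delta z(\bar\tau^h)=0$, and use (P). This adds $\delta z$ to $z^h(\bar q,\cdot)$ and $\delta S$ to $S^h(\bar q,\cdot)$, and $\bar m$ remains an equilibrium. So an arbitrarily small perturbation gives full rank to any given equilibrium.

Finally, let $B$ be a closed ball of points $(q,\tau,r)$ with positive prices and incomes, with rational center and radius. Let $2B$ be the concentric open ball of twice the radius. Consider the profiles for which either $\M$ misses $B$ or $\M^*$ meets $2B$. They form a dense set, as we just showed. The set is open, since $B$ is compact and since, by (R1), an equilibrium of full rank persists under perturbations. On the intersection of these countably many sets, $\M^*$ is dense in $\M$.
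\end{proof}

The same perturbation shows that (R1) alone is generic for every $H$.

\subsection{A preliminary result}

We now show what is learned from the transfers that leave prices unchanged. Two economies with the same equilibria have net trades whose differences add up to a constant along each fiber. Such differences must have a special form.

\begin{lemma}\label{lem:add}
Suppose that $H\ge d+2$, and let $F$ be a connected open subset of $F_q$ that consists of equilibria of full rank. Let $g^h$ be bounded measurable functions on the intervals $\tau^h(F)$, such that $\sum_hg^h(\tau^h)$ is almost everywhere equal to a constant on $F$. Then there are $c\in\Rea^d$ and constants $c^h$ such that $g^h=c\cdot\zeta^h(q,\cdot)+c^h$ almost everywhere, for all $h$.
\end{lemma}

\begin{proof}
We first show that the $g^h$ are smooth, by an averaging argument that is classical for functional equations. Fix $h$ and a point of $F$. The differentials of the transfers are pairwise independent. So there are local coordinates $(s,t)$ on $F$, with $t=(t_1,\dots,t_{H-d-1})$, such that $s=\tau^h$ and $\partial\tau^j/\partial t_1\ne0$ for all $j\ne h$. Multiply the identity by a smooth function of $t$ with small support and integral one, and integrate in $t$. In the term with $g^j$, replace the variable $t_1$ by $\tau^j$. For almost all $s$, we obtain
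\[
g^h(s)=\text{constant}-\sum_{j\ne h}\int g^j(\sigma)K_j(s,\sigma)\,d\sigma,
\]
where the kernels $K_j$ are smooth and have compact support in $\sigma$. The right side is smooth in $s$. We may therefore assume that all the $g^h$ are smooth and that the identity holds everywhere.

By (R2), at each $\tau\in F$ there is a vector $c(\tau)$ such that, for all $h$,
\[
g^{h\prime}(\tau^h)=c(\tau)\cdot\zeta^{h\prime}(q,\tau^h),\qquad
g^{h\prime\prime}(\tau^h)=c(\tau)\cdot\zeta^{h\prime\prime}(q,\tau^h).
\]
The vectors $\zeta^{h\prime}$ span $\Rea^d$, so $c$ is unique and smooth. Differentiate the first equation along $F$ and use the second. This gives $dc\cdot\zeta^{h\prime}=0$ for all $h$. Hence $c$ is constant, and the result follows.
\end{proof}

\section{Individual demand}\label{sec:ind}

A limit of explanations of finite data is an acyclic set, but it need not be the graph of a function. In this section, we show that enough of demand theory survives. The first lemma is an analogue of the fact that a monotone operator is single valued almost everywhere.

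\begin{lemma}\label{lem:single}
Let $G$ be a closed, acyclic set of triples.
\begin{itemize}
\item[(a)] The budgets $(q,\tau)$ over which $G$ has more than one point form a null set.
\item[(b)] Let $g$ be a continuous function on an open set $O$ of budgets. If $(q,\tau,g(q,\tau))\in G$ for a dense set of budgets in $O$, then, over $O$, $G$ is the graph of $g$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\epsilon>0$ and $w\cdot y<\rho<w\cdot\tilde y$, then the two triples
\begin{equation}\label{eq:two}
(q,\tau,y),\qquad(q+\epsilon w,\tau+\epsilon\rho,\tilde y)
\end{equation}
form a cycle.

(a) For rational $(w,\rho)$ with $w\ne0$, consider the budgets over which $G$ has points $y,\tilde y$ with $w\cdot y<\rho<w\cdot\tilde y$. They form a Borel set. By \eqref{eq:two}, it meets each line of direction $(w,\rho)$ at most once, so it is null. These countably many sets cover the budgets in question.

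(b) Since $G$ is closed, it contains the graph. Suppose that $(q,\tau,y)\in G$, with $(q,\tau)\in O$ and $y\ne g(q,\tau)$. Choose $(w,\rho)$ with $w\cdot y<\rho<w\cdot g(q,\tau)$. For small $\epsilon$, the choice $\tilde y=g(q+\epsilon w,\tau+\epsilon\rho)$ in \eqref{eq:two} gives a cycle.
\end{proof}

Next, we derive the Slutsky conditions with no continuity in prices. The argument averages the compensated cycles of \citet{houthakker} over their starting point.

\begin{lemma}\label{lem:slutsky}
Let $Q\subset\Rea^\ell$ be an open ball and $I$ an open interval. Let $y:Q\times I\to\Rea^\ell$ be measurable in $q$ and twice continuously differentiable in $\tau$, with $y$, $y'$ and $y''$ bounded. Suppose that the graph of $y$ over $Q_0\times I$ is acyclic, where $Q_0$ has full measure in $Q$. Then, for each $\tau\in I$, the distribution
\[
\tilde S=D_qy+y'y^\top
\]
on $Q$ is symmetric and negative semidefinite. That is, its value $B$ on any nonnegative test function $\varphi$ is such a matrix.
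\end{lemma}

\begin{proof}
Fix points $\sigma_0,\dots,\sigma_N\in\Rea^\ell$ with $\sigma_0=\sigma_N=0$, and let $\Delta_j=\sigma_{j+1}-\sigma_j$. For $q$ in the support of $\varphi$ and small $\epsilon>0$, put
\[
q_j=q+\epsilon\sigma_j,\qquad t_0=\tau,\qquad t_{j+1}=t_j+\epsilon\,\Delta_j\cdot y(q_j,t_j).
\]
For almost every $q$, all the $q_j$ lie in $Q_0$, and then $t_N\ge t_0$. Otherwise, add a small positive number to the right side at each step of the recursion. By continuity in $\tau$, we still have $t_N<t_0$, and the triples $(q_j,t_j,y(q_j,t_j))$, for $j<N$, form a cycle.

Uniformly in $q$,
\[
t_N-t_0=\epsilon\sum_j\Delta_j\cdot y(q_j,\tau)
+\epsilon^2\sum_{i<j}\big(\Delta_j\cdot y'(q_j,\tau)\big)\big(\Delta_i\cdot y(q_i,\tau)\big)+O(\epsilon^3).
\]
Multiply by $\varphi(q)/\epsilon^2$ and integrate. Since $\sum_j\Delta_j=0$, the first term becomes
\[
\sum_j\int\Delta_j\cdot y(q,\tau)\,\frac{\varphi(q-\epsilon\sigma_j)-\varphi(q)}{\epsilon}\,dq
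\ \longrightarrow\ -\sum_j\int(\Delta_j\cdot y)(\sigma_j\cdot\nabla\varphi)\,dq .
\]
Translation is continuous in $L^2$, so the second term tends to $\sum_j\int\varphi\,(\Delta_j\cdot y')(\sigma_j\cdot y)\,dq$. Therefore
\[
\sum_j\Delta_j^\top B\sigma_j\ge0 .
\]
For $N=2$, this says that $\sigma_1^\top B\sigma_1\le0$. Now let the points subdivide, more and more finely, the boundary of a unit square in a coordinate plane. The sum tends to $\pm(B_{ik}-B_{ki})$, with a sign that depends on the orientation. Hence $B$ is symmetric.
\end{proof}

Last, we recall the familiar passage from demand to preference. For a smooth preference, write $p(x)$ for the supporting prices of $x$. A $C^1$ path of bundles is \emph{descending} if utility has a negative derivative along it. The image under $X$ of a ball is an open set in which any two bundles that are not indifferent are joined by a descending path.

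\begin{lemma}\label{lem:chain}
If a descending path leads from $x$ to $\tilde x$ in an open set of bundles, then the set contains bundles $x_0,\dots,x_N$ such that
\[
x\gg x_0,\qquad p(x_j)\cdot x_{j+1}<p(x_j)\cdot x_j\quad(j<N),\qquad x_N\gg\tilde x .
\]
\end{lemma}

\begin{proof}
Along the path, $p(x(t))\cdot\dot x(t)<0$ for $t\in[0,1]$. By uniform continuity, the bundles $x_j=x(j/N)$ satisfy the middle inequalities for large $N$. They continue to do so if we lower $x_0$ and raise $x_N$ slightly.
\end{proof}

\section{Equilibrium}\label{sec:eq}

We now classify the acyclic explanations of a piece of the equilibrium set. Net trades have \emph{fixed proportions} if, for a vector $\beta\in\Rea^L$ that is common to all individuals, and for vectors $\xi^h\in\Rea^L$, they are given by
\begin{equation}\label{eq:fixed}
\xi^h+\frac{\tau^h-p\cdot\xi^h}{p\cdot\beta}\,\beta,\qquad p\cdot\beta>0 .
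\end{equation}
Each individual then stays on a line, as with Leontief preferences, and the lines are parallel.

\begin{proposition}\label{prop:main}
Suppose that $L\ge3$ and $H\ge d+2$. Let $\U$ be a neighborhood in $\M$ of a point $\bar m\in\M^*$. Let $\Xi$ be a bounded set of points $(m,y^1,\dots,y^H)\in\U\times\Rea^{H\ell}$ that projects onto $\U$, and suppose that
\begin{itemize}
\item[(i)] for each $h$, the triples $(q,\tau^h,y^h)$ form an acyclic set, with closure $G^h$;
\item[(ii)] on $\Xi$, the sum $\sum_h\big(y^h-z^h(q,\tau^h)\big)$ depends only on $q$.
\end{itemize}
Then there are an open ball $Q$ around $\bar q$ and open intervals $I^h$ around $\bar\tau^h$, with $Q\times I^h\subset\pi^h(\U)$, such that one of the following holds.
\begin{itemize}
\item[(A)] Over $Q\times I^h$, each $G^h$ is the graph of $z^h$.
\item[(B)] We have $\dim V\le1$, and there are bounded measurable functions $a^h$ and $b$ such that $(q,\tau,a^h(q)+\tau b(q))\in G^h$ for almost all $q\in Q$, all $h$ and all $\tau\in I^h$.
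\end{itemize}
In case (B), if the economy is closed and the sum in (ii) is zero, then the $G^h$ are, over $Q\times I^h$, the graphs of net trades with fixed proportions.
\end{proposition}

\begin{proof}
\emph{Step 1: Engel curves.} Work in a neighborhood of $\bar m$ that lies in $\U\cap\M^*$ and is a product of balls in the coordinates $(q,\tau^{d+1},\dots,\tau^H)$. Choose $Q\times I^h$ with compact closure in its image under $\pi^h$. We shrink $Q$ below as needed.

By Lemma \ref{lem:single}(a), outside a null set of budgets, $G^h$ is the graph of a bounded function $y^h(q,\tau)$. It is measurable, since $G^h$ is compact. The maps $\pi^h$ are submersions, so almost every equilibrium avoids all these null sets. By (ii) and Fubini's theorem, for almost every $q$, Lemma \ref{lem:add} applies to each coordinate of the functions $y^h(q,\cdot)-z^h(q,\cdot)$. It gives an $\ell\times d$ matrix $C(q)$ and vectors $a^h(q)$ such that $y^h=z^h+C\,\Pi Z^h+a^h$.

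The map $x\mapsto(\hat x,p\cdot x)$ is an isomorphism. We can therefore define a matrix $A(q)$ and a vector $b(q)$ by $\hat x+C\,\Pi x=A\hat x+(p\cdot x)b$ for all $x\in\Rea^L$. Then
\begin{gather}
y^h(q,\tau)=A(q)z^h(q,\tau)+\tau b(q)+a^h(q),\label{eq:affine}\\
A(q)\hat x+(p\cdot x)\,b(q)=\hat x\qquad\text{for all }x\in V.\label{eq:V}
\end{gather}
Equation \eqref{eq:affine} holds almost everywhere, and we take its right side as the definition of $y^h$. Since $G^h$ is closed, for almost every $q$ it contains $(q,\tau,y^h(q,\tau))$ for all $\tau\in I^h$.

By (R3), the functions $1,\tau,z^h_1,\dots,z^h_\ell$ have an invertible Gram matrix on $I^h$ for $q$ near $\bar q$. The coefficients $A$, $b$ and $a^h$ are obtained from integrals of $y^h$ against these functions by inverting that matrix. So they are bounded and measurable on $Q$, and Lemma \ref{lem:slutsky} applies to $y^h$.

\emph{Step 2: symmetry.} Fix $h$ and drop it from the notation. Substituting \eqref{eq:affine} and $D_qz=S-z'z^\top$ gives
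\begin{equation}\label{eq:S}
\tilde S=AS+Az'\big((A-I)z\big)^\top+\tau Az'b^\top+Az'a^\top+R,
\end{equation}
where $I$ is the identity matrix and, with derivatives in $q$ taken as distributions,
\[
R_{ij}=\sum_k(\partial_jA_{ik}+b_iA_{jk})z_k+(\partial_jb_i+b_ib_j)\tau+\partial_ja_i+b_ia_j .
\]
Thus $\tilde S_{ij}-\tilde S_{ji}=\sum_\nu\phi_\nu(\cdot,\tau)T_\nu$, where the $\phi_\nu$ are the functions \eqref{eq:list} and the $T_\nu$ are distributions that do not depend on $\tau$. By Lemma \ref{lem:slutsky}, this sum is zero for every $\tau$. By (R3), there are values $\tau_\mu$ in the interval for which the square matrix $[\phi_\nu(q,\tau_\mu)]$ is invertible at $\bar q$, and hence on $Q$. Its inverse is smooth, so every $T_\nu$ vanishes.

The five terms of \eqref{eq:S} involve disjoint parts of the list \eqref{eq:list}. The coefficients of the $S_{km}$ show that, almost everywhere, $A\Sigma$ is symmetric for every symmetric matrix $\Sigma$. Then $A$ is symmetric and commutes with all symmetric matrices, so $A=\alpha(q)I$. For $i\ne j$, the coefficients of $z_i'z_j$, $\tau z_i'$, $z_i'$ and $z_i$ in $\tilde S_{ij}-\tilde S_{ji}$ now give, in turn,
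\[
\alpha(\alpha-1)=0,\qquad\alpha b_j=0,\qquad\alpha a_j=0,\qquad\partial_j\alpha-\alpha b_j=0 .
\]
Since $\ell\ge2$, these equations hold for every $j$. Hence $\alpha$ is almost everywhere equal to a constant, which is $0$ or $1$.

If $\alpha=1$, then $b=0$ and $a^h=0$ for all $h$, and Lemma \ref{lem:single}(b) gives (A). If $\alpha=0$, then \eqref{eq:V} reads $(p\cdot x)b=\hat x$ on $V$. So $V$ contains no nonzero $x$ with $p\cdot x=0$. It follows that $\dim V\le1$, and (B) holds.

\emph{Step 3: the closed economy.} In case (B), the Slutsky matrices are
\[
\tilde S^h(\tau)=D_qa^h+b\,(a^h)^\top+\tau\,(D_qb+bb^\top).
\]
Under the additional hypothesis, $\sum_hy^h=\hat r$ and $\sum_h\tau^h=p\cdot r$. With \eqref{eq:V}, this gives $\sum_ha^h=0$. Therefore
\[
\sum_h\tilde S^h(\bar\tau^h)=(\bar p\cdot\bar r)\,(D_qb+bb^\top).
\]
The right side is zero. If $V=\{0\}$, this is because $\bar r=0$. If $V$ is spanned by $x\ne0$, then $b=\hat x/(p\cdot x)$, where the denominator cannot vanish since $b$ is bounded, and so $D_qb=-bb^\top$.

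The $\tilde S^h(\bar\tau^h)$ are symmetric and negative semidefinite, and they add up to zero, so each is zero. Each $\tilde S^h(\tau)$ is affine in $\tau$, negative semidefinite on $I^h$, and zero at an interior point. So it vanishes identically:
\[
D_qb=-bb^\top,\qquad D_qa^h=-b\,(a^h)^\top .
\]
The right sides are bounded. Thus $b$ and $a^h$ have Lipschitz, and then continuously differentiable, versions. Let $b_0$ and $a_0^h$ be their values at $\bar q$. Integration along rays from $\bar q$ gives
\[
b(q)=\frac{b_0}{1+(q-\bar q)\cdot b_0},\qquad a^h(q)=a_0^h-\big((q-\bar q)\cdot a_0^h\big)\,b(q).
\]
This is \eqref{eq:fixed}, with $\beta=(b_0,1-\bar q\cdot b_0)$ and $\xi^h=(a^h_0,-\bar q\cdot a_0^h)$. Lemma \ref{lem:single}(b) completes the proof.
\end{proof}

\subsection{Identification from transfers}

In case (B), all individuals have the same marginal propensities to consume. Every small transfer then leaves the markets in equilibrium at unchanged prices. Such an explanation has too many equilibria, and the equilibrium set refutes it.

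\begin{theorem}\label{thm:id}
Suppose that $L\ge3$ and $H+\dim V\ge L+2$. Consider a smooth economy, and a second economy with admissible preferences, arbitrary endowments and an arbitrary function $\tilde Z^0$. Suppose that their equilibrium sets coincide within an open set $\mathbf O$ of points $(q,\tau,r)$.
\begin{itemize}
\item[(a)] Let $\bar m\in\M^*\cap\mathbf O$. For every $h$, the net trade functions $\tilde Z^h$ and $Z^h$ coincide near $(\bar q,\bar\tau^h)$, and the two preference relations order the net trades near $Z^h(\bar q,\bar\tau^h)$ in the same way.
\item[(b)] If $\M^*$ is dense in $\M$, as it is generically, then the net trades of every individual are the same in the two economies at every equilibrium in $\mathbf O$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\U$ be a small neighborhood of $\bar m$ in $\M$, and let $\Xi$ consist of the points $m\in\U$ together with $y^h=\tilde z^h(q,\tau^h)$. Condition (i) holds by SARP. Condition (ii) holds because the sum consists of the first $\ell$ coordinates of $Z^0(q)-\tilde Z^0(q)$.

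Suppose that (B) holds. Then there is an equilibrium $(q,\tau,r)\in\M^*\cap\mathbf O$ near which the functions $\tilde Z^h(q,\cdot)$ are affine, with a common slope. For all small $\epsilon$, moving $\epsilon$ from individual $2$ to individual $1$, at the same $q$ and $r$, gives an equilibrium of the second economy, and hence of the first. This implies that $\zeta^{1\prime}=\zeta^{2\prime}$. But $d\ge L-1\ge2$ in case (B), so (R1) is contradicted. Therefore (A) holds.

Now take the image under $X^h$ of a small ball, and identify bundles in the two economies when they are the same net trade. The chains of Lemma \ref{lem:chain} consist of choices that both preference relations make. So, in this neighborhood, every strict preference in the first economy is a strict preference in the second. If $x$ and $\tilde x$ are indifferent in the first, then $x+\epsilon\one$ is strictly preferred to $\tilde x$ in both, and $\tilde x+\epsilon\one$ to $x$. By continuity, they are indifferent in the second.

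(b) This follows from (a) and the continuity of demand.
\end{proof}

With $V=\{0\}$, prices and transfers among $L+2$ individuals identify their net trades, income effects and substitution effects. The change in the welfare of individual $h$ has the sign of $d\tau^h-z^h\cdot dq$. Whether a transfer paradox occurs can thus be read from the data on transfers and prices.

\subsection{Failure of identification}

With fewer individuals, the fibers are curves or points, and the additive relations are no longer rigid. Identification then fails even for an observer who knows the endowments and knows that the economy is closed and smooth.

\begin{theorem}\label{thm:fail}
Let $\bar m$ be an equilibrium of a closed, smooth economy. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $L=2$;
\item[(b)] $H+\dim V\le L$, and (R1) holds at $\bar m$;
\item[(c)] $H+\dim V=L+1$, (R1) holds at $\bar m$, and $V\subset\Rea\beta$ for a vector $\beta$ with $\bar p\cdot\beta>0$.
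\end{itemize}
Then there are closed, smooth economies, arbitrarily near the given one and with the same endowments, whose equilibrium sets coincide with $\M$ near $\bar m$, and in which individual $1$ has a different net trade at $\bar m$.
\end{theorem}

\begin{proof}
(a) With one relative price, we can solve the ordinary differential equation
\[
\partial_qE_\eta=\hat e^1+z^1(q,E_\eta-p\cdot e^1)+\eta,\qquad E_\eta(\bar q,u)=E^1(\bar q,u).
\]
By (P), there are smooth preferences with net trade $z^1+\eta$ near $(\bar q,\bar\tau^1)$. In the same way, replace $z^2$ by $z^2-\eta$. The aggregate is unchanged near $\bar m$.

\medskip
For (b) and (c), define on $\M$ the functions $u^h=v^h(q,\tau^h)$ and $\lambda^h=1/v^{h\prime}(q,\tau^h)$, and the differential forms
\[
\theta^h=\lambda^h\,du^h=d\tau^h-z^h\cdot dq .
\]
Market clearing reads $\sum_hX^h(q,u^h)=\sum_he^h+r$. The derivative $\sum_hX^h_q$ maps $\Rea^\ell$ isomorphically onto $p^\perp$, and $p\cdot X^h_u=\lambda^h$. Hence the equilibrium set of any closed, smooth economy is a manifold of dimension $H-1+\dim V$. Moreover, $(\theta,dr)$ maps each tangent space isomorphically onto the subspace of $\Rea^H\times V$ on which $\sum_h\theta^h=p\cdot dr$.

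By (R1), $dq$ is injective on the tangent spaces in case (b). In case (c), $dq$ has rank $\ell$, and its kernel is a line on which no $d\tau^h$ vanishes. In both cases, $dq$ has constant rank and each $\pi^h$ is an embedding near $\bar m$.

\emph{A reduction.} It suffices to find functions $\tilde u^h$ and $\tilde\lambda^h$ on a fixed neighborhood of $\bar m$ in $\M$, which converge smoothly to $u^h$ and $\lambda^h$ as $\eta\to0$, such that the forms $\tilde\theta^h=\tilde\lambda^hd\tilde u^h$ satisfy
\begin{equation}\label{eq:red}
\sum_h\tilde\theta^h=\sum_h\theta^h,\qquad\tilde\theta^h=\theta^h\ \text{ on }\ker dq,\qquad\tilde\theta^1\ne\theta^1\ \text{ at }\bar m .
\end{equation}
Indeed, let $\delta^h\in\Rea^\ell$ be the solution of least norm of $\delta^h\cdot dq=\theta^h-\tilde\theta^h$. It is smooth, $\sum_h\delta^h=0$, and $\delta^1(\bar m)\ne0$. Along the submanifold $\pi^h(\M)$ of budgets, prescribe for a function $\tilde v^h$ the values $\tilde u^h$ and the differential
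\[
\big(d\tau-(z^h+\delta^h)\cdot dq\big)/\tilde\lambda^h .
\]
These are compatible, since this form restricts to $d\tilde u^h$. Extend $\tilde v^h-v^h$ so that it is affine in the normal coordinates of the submanifold. Then $\tilde v^h\to v^h$ smoothly, and by (P) $\tilde v^h$ is, locally, the indirect utility of a smooth preference. Its net trade on $\pi^h(\M)$ is $z^h+\delta^h$. The new equilibrium set therefore contains a neighborhood of $\bar m$ in $\M$. The two sets are manifolds of the same dimension, so they coincide near $\bar m$.

(b) Take $\tilde u^1=u^1+\eta u^2$ and $\tilde\lambda^2=\lambda^2-\eta\lambda^1$, and leave the other functions unchanged. Since $du^2\ne0$, \eqref{eq:red} holds.

(c) Write $r=\rho\beta$ and $\vartheta=\theta/(p\cdot\beta)$, so that $\sum_h\vartheta^h=d\rho$. The form $\vartheta$ maps each tangent space isomorphically onto a fixed space: $\Rea^H$ if $V\ne\{0\}$, and the vectors with zero sum otherwise. Let $J$ be the vector field with $\vartheta(J)=(1,-1,0,\dots,0)$. Its flow preserves $\rho$.

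Use the coordinates $(q,t)$ on $\M$, where $t=\tau^H-\bar\tau^H$. Let $\Phi(q,0)$ be the point reached from $(q,0)$ by following $J$ for the time $\eta(q_1-\bar q_1)$. Extend $\Phi$ by the ordinary differential equation
\[
\vartheta_{\Phi(q,t)}(\partial_t\Phi)=\vartheta_{(q,t)}(\partial_t).
\]
For $\eta=0$, $\Phi$ is the identity. Summing the equation over $h$ shows that $\rho\circ\Phi=\rho$. Put $\tilde\theta^h=(p\cdot\beta)\,\Phi^*\vartheta^h$, which has the required form with $\tilde u^h=u^h\circ\Phi$. The first two conditions in \eqref{eq:red} hold by construction. At $\bar m$, $(\tilde\theta^1-\theta^1)(\partial_{q_1})=\eta\,\bar p\cdot\beta\ne0$.
\end{proof}

For $V=\{0\}$, the theorem covers every $H\le L+1$, and so both bounds in Theorem \ref{thm:id} are exact.

\section{Finite data}\label{sec:finite}

Throughout this section, the economy is closed and smooth, $L\ge3$, and $H+\dim V\ge L+2$. As in \citet{kmp}, endowments are observed and consumption is not. We fix an open subset $\U$ of $\M$, which may be arbitrarily small, and a sequence $m_k=(q_k,\tau_k,r_k)$ that is dense in $\U$. The explanations of the first $n$ observations form the set
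\[
\C_n=\left\{x\in\Rea^{nHL}_+:
\begin{array}{l}
\sum_hx^h_k=\sum_he^h+r_k,\quad k\le n,\\[3pt]
p_k\cdot x^h_k=p_k\cdot e^h+\tau^h_k,\quad k\le n,\ h\le H,\\[3pt]
(p_k,x^h_k)_{k\le n}\text{ satisfy SARP},\quad h\le H
\end{array}\right\}.
\]
It contains the true allocations, $x^h_k=f^h(m_k)$.

We shall take limits of explanations. Given elements of $\C_n$ for infinitely many $n$, form the sets
\[
\Xi_n=\big\{\big(m_k,(\hat x^h_k-\hat e^h)_h\big):k\le n\big\}\subset\U\times\Rea^{H\ell}.
\]
Every sequence of closed subsets of a locally compact, separable metric space has a subsequence with a closed limit \citep[B.II]{hildenbrand}. This limit, $\Xi$, contains all cluster points of sequences drawn from the sets of the subsequence, and each of its points is the limit of such a sequence.

Consumption is nonnegative and adds up to the aggregate endowment, so $\Xi$ is bounded over compact subsets of $\U$. The observations are dense, so $\Xi$ projects onto $\U$. A cycle in $\Xi$ would give one in some $\Xi_n$, and markets clear in the limit. Thus, near every point of $\U\cap\M^*$, \emph{the limit satisfies the hypotheses of Proposition \ref{prop:main}, and the sum in (ii) is zero.}

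\subsection{Identification of individual choice}

The following is all that the observer needs to know in advance.

\begin{assumption}\label{ass}
Either $\dim V\ge2$, or the observer knows a continuous function $\omega$, with $\omega(0)=0$, such that the consumption of individual $1$ satisfies
\[
\|q_j-q_k\|\le\omega(\|x^1_j-x^1_k\|)\qquad\text{for all }j,k .
\]
In the second case, this restriction is added to the definition of $\C_n$.
\end{assumption}

The restriction limits how fast the marginal rates of substitution of one individual can change. If $\U$ has compact closure in $\M$, the true allocations satisfy it with a linear $\omega$.

Following \citet{kmp}, we say that $n$ observations reveal that $h$ prefers $x$ to $\tilde x$ if, for \emph{every} element of $\C_n$, there are observations $k_0,\dots,k_N$ such that
\[
x\gg x^h_{k_0},\qquad p_{k_j}\cdot x^h_{k_{j+1}}<p_{k_j}\cdot x^h_{k_j}\quad(j<N),\qquad x^h_{k_N}\gg\tilde x .
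\]

\begin{theorem}\label{thm:finite}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[(a)] Let $K\subset\U\cap\M^*$ be compact, and let $\epsilon>0$. For all large $n$, every element of $\C_n$ satisfies
\[
\|x^h_k-f^h(m_k)\|<\epsilon\qquad\text{for all $h$ and all $k\le n$ with $m_k\in K$.}
\]
\item[(b)] Suppose that $\M^*$ is dense in $\M$. If a descending path leads from $x$ to $\tilde x$ in the interior of $f^h(\U)$, then, for all large $n$, the observations reveal that $h$ prefers $x$ to $\tilde x$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Otherwise, take a limit $\Xi$ of elements that violate the claim. It has a point over some $\bar m\in K$ at which $y^h\ne z^h(\bar q,\bar\tau^h)$ for some $h$. So (A) fails at $\bar m$. By Proposition \ref{prop:main}, $\dim V\le1$, and the net trades in $\Xi$ have fixed proportions near $\bar m$.

Let $Y$ be the net trade of individual $1$ at $\bar m$ in this limit. By \eqref{eq:fixed}, she makes the same net trade on the budget $(q,p\cdot Y)$ for every $q$ near $\bar q$. These budgets lie in $\pi^1(\U)$. But the restriction in Assumption \ref{ass} passes to the limit, and it forbids the same consumption at different prices.

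(b) Take the bundles $x_0,\dots,x_N$ of Lemma \ref{lem:chain}. Each is the consumption of $h$ at an equilibrium in $\U$. The observations of full rank are dense in $\U$, and the inequalities are strict. So we may take $x_j=f^h(m_{k_j})$, with $m_{k_j}\in\M^*$. Apply (a) to this finite set of observations, with $\epsilon$ so small that the inequalities persist.
\end{proof}

The set $f^h(\U\cap\M^*)$ is open, and each of its points has a neighborhood in which (b) applies to all pairs of bundles that are not indifferent. Part (b) is not limited to small changes, since the path may be long and may pass through equilibria at which the rank condition fails.

\subsection{Collinear resources}

Assumption \ref{ass} cannot simply be dropped. The first part of the next theorem is a local form of the result of \citet{balaskotvede}. The second part shows that fixed proportions are the only obstacle to inference.

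\begin{theorem}\label{thm:collinear}
Suppose that $\dim V\le1$, and that $\C_n$ is defined without the restriction in Assumption \ref{ass}.
\begin{itemize}
\item[(a)] Let $\bar m\in\M^*$ and $V\subset\Rea\beta$, with $\bar p\cdot\beta>0$. If $\U$ is a sufficiently small neighborhood of $\bar m$, then there are allocations with fixed proportions that lie in $\C_n$ for every $n$, and the conclusion of Theorem \ref{thm:finite}(a) fails.
\item[(b)] Let $\U\subset\M^*$ be connected, let $K\subset\U$ be compact, and let $\epsilon>0$. For all large $n$, every element of $\C_n$ has one of two properties. Either $\|x^h_k-f^h(m_k)\|<\epsilon$ for all $h$ and all $m_k\in K$; or there are parallel lines $\Lambda^h$ such that $x^h_k$ is within $\epsilon$ of $\Lambda^h$ for all $h$ and all $m_k\in K$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put
\[
x^h_k=f^h(\bar m)+t^h_k\beta,\qquad t^h_k=\frac{p_k\cdot\big(f^h(m_k)-f^h(\bar m)\big)}{p_k\cdot\beta}.
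\]
These bundles are positive if $\U$ is small, and they exhaust the budgets. They clear the markets, because $r_k-\bar r$ is a multiple of $\beta$. The bundle $x^h_k$ is affordable at observation $j$ if and only if $t^h_k\le t^h_j$, so SARP holds. The true bundles are dense in an open set, so some of them lie off the line.

(b) Otherwise, take a limit $\Xi$ of elements that have neither property. By Proposition \ref{prop:main}, near each point of $\U$ the limit is either the true allocation or has fixed proportions. The two cases exclude each other, since true consumption fills an open set. As $\U$ is connected, the same case holds throughout. In the second case, consumption fills a segment near each point. So the lines are locally constant, and hence constant on $\U$. In either case, since $K$ is compact, the terms of the subsequence eventually have the corresponding property, a contradiction.
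\end{proof}

In case (b), a little direct evidence can replace the function $\omega$. It is enough to see the consumption of one individual at three observations, provided that the three bundles are not collinear.

\subsection{Identification of equilibrium}

\citet{kmp} confine their forecasts to approximate equilibria. At regular equilibria, exact ones can be forecast, and the change in the aggregate endowment need not lie in $V$.

An economy is \emph{consistent} with $n$ observations if it is closed, has the endowments $e^h$ and admissible preferences, and has $m_1,\dots,m_n$ as equilibria, with allocations in $\C_n$. An equilibrium is \emph{regular} if the Jacobian, with respect to $q$, of the excess demand for the first $\ell$ commodities is invertible.

\begin{theorem}\label{thm:eq}
Suppose that Assumption \ref{ass} holds. Let $(\tilde e^h)$ be any profile of endowments at which the true economy has a regular equilibrium $q^*$ such that
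\[
\big(q^*,\,p^*\cdot(\tilde e^h-e^h)\big)\in\pi^h(\U\cap\M^*)\qquad\text{for every }h .
\]
Let $\epsilon>0$. For all large $n$, every consistent economy has an exact equilibrium at $(\tilde e^h)$ whose prices and allocation are within $\epsilon$ of the true ones.
\end{theorem}

\begin{proof}
Take any sequence of consistent economies, with $n\to\infty$. Their net trade functions $z^h_n$ are locally uniformly bounded. Any closed limit of the graphs of the $z^h_n$ is acyclic. By Theorem \ref{thm:finite}(a), it contains the true net trades at a dense subset of the open set $\pi^h(\U\cap\M^*)$. By Lemma \ref{lem:single}(b), over that set it is the graph of $z^h$. Hence $z^h_n\to z^h$ uniformly on compact subsets of it.

Let $\Psi$ and $\Psi_n$ be the corresponding excess demands at $(\tilde e^h)$, and let $D$ be the Jacobian of $\Psi$ at $q^*$. Then $\Psi_n\to\Psi$ uniformly near $q^*$. The map $q\mapsto q-D^{-1}\Psi(q)$ sends every sufficiently small closed ball around $q^*$ into its interior. For a fixed ball and large $n$, so does the continuous map $q\mapsto q-D^{-1}\Psi_n(q)$. By Brouwer's theorem, $\Psi_n$ has a zero in the ball. The claim on allocations follows from uniform convergence. Since the sequence was arbitrary, the result holds for all consistent economies at once.
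\end{proof}

The theorem applies to all endowments near those of an observed regular equilibrium of full rank. With one prior bound on curvature, then, finitely many transfers predict the effects of a small change in the supply of any commodity.

Some questions remain open. We give no bound on the number of observations. Theorem \ref{thm:fail} is local, and it leaves open whether the whole equilibrium set can identify an economy with fewer individuals. For $\dim V\ge2$, it also leaves undecided the boundary case $H+\dim V=L+1$.

\end{document}
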